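\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\pro}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\bD}{\mathbf D}
\newcommand{\bV}{\mathbf V}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fB}{\mathfrak B}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\hr}{\hat\rho}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\GL}{\mathrm{GL}}

\title[Accessory parameters and Hecke algebras]{Accessory parameters modulo $p$, denominators of newforms, and Hecke algebras of punctured spheres}
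\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be an $n$-punctured sphere over a finite field $\F_q$ of odd characteristic $p$. We show that normalized newforms with Steinberg ramification at the punctures have $p$-adic denominators at most $q^{(n-4)/2}$. The newforms attaining this bound correspond to the admissible solutions of Dwork's accessory parameter problem for $X$. More precisely, their Hecke algebra modulo $p$ is the coordinate ring of the Weil restriction of the scheme of these accessory parameters. It is therefore a complete intersection and satisfies multiplicity one. For four punctures this describes the whole Hecke algebra.
\end{abstract}
\maketitle

\section*{Introduction}
The series $y(t)=1+3t+15t^2+93t^3+639t^4+\cdots$ solves the Ap\'ery-like equation
\begin{equation}\label{apery}
\frac{d}{dt}\Bigl(t(t-1)(t-1/9)\frac{dy}{dt}\Bigr)+(t-\rho)y=0
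\end{equation}
for $\rho=1/3$. This value of the accessory parameter is special in two ways: the equation uniformizes the modular curve of $\Gamma_1(6)$, and its solution has integer coefficients. The second property can be tested one prime at a time. Modulo $5$ the singular points are $0,1,-1,\infty$, and exactly five values of $\rho$ in $\overline{\F}_5$ admit a nonzero polynomial solution $h$:
\[
\begin{array}{c|c|c}
\rho & h(t) & h(2)\\ \hline
0 & t^4-t^2+1 & -2\\
\pm2 & t^4+\rho t^3+\rho t-1 & 0\\
\pm\sqrt2 & t^4+\rho t^3+2t^2-\rho t+1 & \pm\sqrt2
\end{array}
\]
There are also five newforms over $\F_5(t)$ of level $t^3-t$. Their Hecke eigenvalues at $t=2$ are $-2,0,0,\pm2\sqrt3$, and modulo $5$ these are the numbers in the last column.

\smallskip
In general, let $p$ be odd, let $k=\F_q$ with $q=p^\nu$, and let $P\in k[t]$ be monic and squarefree of degree $r=n-1\ge3$, with $P(0)=0$. The sphere punctured at $\infty$ and at the roots of $P$ carries the operators
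\begin{equation}\label{L}
L_\rho=\frac{d}{dt}P(t)\frac{d}{dt}+\rho(t),\qquad \rho(t)=\sum_{i=0}^{n-3}\rho_it^i,\quad \rho_{n-3}=(n/2-1)^2 .
\end{equation}
Over $\mathbb C$, Bogo \cite{bogo} expressed the variation of their solutions with $\rho$ through cusp forms of weight four. The main arithmetic question about this family is which $\rho$ give integral solutions \cite{zagier}. Its local form, Dwork's accessory parameter problem, asks for polynomial solutions in characteristic $p$ \cite{dwork,beukers}. Put
\[
N=p-1,\qquad m=(n-2)N/2,
\]
and let $\cD$ be the $k$-scheme of pairs $(\rho,h)$ with $L_\rho h=0$ and $h$ monic and squarefree of degree $m$. Its points are the nilpotent admissible indigenous bundles of Mochizuki's $p$-adic uniformization theory \cite{moc,BW}. Let $\bD$ be the Weil restriction of $\cD$ to $\F_p$.

On the automorphic side, consider the newforms $f$ of level $P$ over $k(t)$, with values in $\overline{\mathbb Q}_p$ and first Fourier coefficient $1$ (Section~\ref{sec:forms}). Let $a_v(f)$ be the Hecke eigenvalue at a monic prime $v\in k[t]$. Let $\mu(f)$ be the least rational number for which $q^{\mu(f)}f$ takes integral values. We call $f$ \emph{extremal} if $\mu(f)=(n-4)/2$. Finally, for monic $h$ write $\Res(h,\xi)=\prod_{h(w)=0}\xi(w)$.

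\begin{theorem*}
\leavevmode
\begin{enumerate}
\item Every newform satisfies $\mu(f)\le (n-4)/2$.
\item A newform is extremal if and only if there is a point $(\rho,h)\in\bD(\overline\F_p)$ such that $a_v(f)$ reduces to $\mathrm{Norm}_{k/\F_p}\Res(h,v)$ for every prime $v$.
\item The Hecke algebra $\T^{\rm ext}$ of the extremal newforms over $\Z_p$ is a direct factor of the Hecke algebra of all newforms, and
\[
\T^{\rm ext}/p\,\T^{\rm ext}\;\xrightarrow{\ \sim\ }\;\cO(\bD),\qquad T_v\mapsto \mathrm{Norm}_{k/\F_p}\Res(h,v).
\]
It is a complete intersection, and the lattice of integral forms in the span of the extremal newforms is free of rank one over it.
\item If $n=4$, every newform is extremal, and $\cD$ is defined by a tridiagonal determinant of degree $p$ in the accessory parameter.
\end{enumerate}
\end{theorem*}

Thus $\cD$ plays the part of a deformation ring in an ``$R=\T$'' theorem at the characteristic of the function field. The scheme $\cD$ is nonempty for punctures in general position \cite{moc}, so the bound in (1) is sharp for every $n$ and $p$.

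For newforms attached to elliptic curves, $\mu(f)$ is, up to normalization, the Manin constant. P\'al \cite{pal} bounded it in terms of the discriminant. It also measures the failure at $p$ of the duality between Hecke algebra and cusp forms, on which see \cite{armana}. For $n=4$, Kontsevich \cite{K} wrote down the Hecke matrices and asked for another construction of their spectrum. Part (4) gives one modulo $p$, and related multiplication kernels appear in \cite{GMRS}. At reduced points of $\cD$, the existence of a newform should also follow from \cite{moc} and Abe's correspondence \cite{abe}. Our proof uses neither.

The formula for the operator $Q(x)$ below, and its differential equation, are modelled on the analytic Langlands correspondence of Etingof, Frenkel and Kazhdan \cite{EFK}. We replace integration by the extraction of a coefficient, as in \cite{var}, and construct eigenvectors by Sklyanin's separation of variables \cite{skl}. This produces automorphic forms modulo $p$. The step that identifies the Hecke algebra is a two-sided estimate for the degree of a form modulo $p$, which shows that there are no others with the same eigenvalues.

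Section~\ref{sec:pre} contains the preliminaries. Sections~\ref{sec:poly} and~\ref{sec:de} construct forms from accessory parameters, and Section~\ref{sec:den} bounds denominators. Parts (1)--(3) are proved in Section~\ref{sec:proof}. Section~\ref{sec:four} proves part (4) and relates congruences between newforms to weight four cusp forms. Section~\ref{sec:final} lists what remains open.

\section{Differential equations, harmonic cochains, exponential sums}\label{sec:pre}
Write $\F=\overline\F_p$ and $A=k[t]$, and let $\tau$ run over the embeddings $k\to\F$. A point of $\bD(\F)$ is a family of points $(\rho_\tau,h_\tau)$ for the polynomials $\tau P$, and the norm in the theorem is $\prod_\tau\Res(h_\tau,\tau v)$.

Let $\fo$ be the ring of integers of a sufficiently large finite extension of $W(\F)[1/p]$, with maximal ideal $\fp$. Fix a primitive $p$-th root of unity $\zeta\in\fo$ and put $\varpi=\zeta-1$. Then $q$ is a unit times $\varpi^{\nu N}$.

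\subsection{Polynomial solutions}
In this subsection we work over $\F$. Note that $2m\equiv1-r\pmod p$.

\begin{lemma}\label{sol}
Let $h_0$ be a nonzero polynomial solution of $L_\rho$ of least degree. Then $h_0$ is squarefree and prime to $P$, and the polynomial solutions are the products $h_0\,g(t^p)$ with $g\in\F[t]$.
\end{lemma}
\begin{proof}
The order of a solution is $\equiv0\pmod p$ at a root of $P$, and $\equiv0$ or $1$ elsewhere. Minimality excludes a factor $(t-a)^p$, which gives the first claim. For another solution $h$, the polynomial $Ph_0^2(h/h_0)'$ has zero derivative. If it were nonzero, $(h/h_0)'$ would have order $\equiv-1\pmod p$ at a root of $P$, which is impossible for a derivative. So $h/h_0\in\F(t^p)$, and it has no finite pole because $h_0$ is squarefree.
\end{proof}

At a point of $\cD$ there is therefore no nonzero solution of degree $<m$. A monic solution of degree $m$ that is not squarefree is divisible by some $(t-a)^p$. Inside the $m$-dimensional space of monic squarefree $h$, the scheme $\cD$ is defined by the $m$ equations expressing $h\mid(Ph')'$.

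\subsection{Harmonic cochains and newforms}\label{sec:forms}
A \emph{marked bundle} $b=(E,\delta,\ell,\ell_\infty)$ consists of a rank two bundle $E$ on $\pro^1_k$, a generator $\delta$ of $\det E$ over the affine line, a line $\ell_v\subset E/vE$ for each prime $v\mid P$, and a line $\ell_\infty$ in the fibre at $\infty$.

For a prime $v$ and a line $s\subset E/vE$, let $E_s\subset E$ be the subsheaf of sections with value in $s$, equipped with the generator $v\delta$. If $v\nmid P$ or $s\ne\ell_v$, the inverse images of the marked lines make it a marked bundle $b_s$. If $s=\ell_v$, we mark it at $v$ by the image of $vE$ and call it $w_vb$. The same construction at $\infty$, with $\delta$ unchanged, gives $w_\infty b$. For $P_0\mid P$ put $w_{P_0}=\prod_{v\mid P_0}w_v$.

Let $\chi$ be the quadratic character of $k^*$. For a $\Z_p$-algebra $R$, let $\cA(R)$ consist of the $R$-valued functions on isomorphism classes of marked bundles such that
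\[
f(E,c\delta,\ell,\ell_\infty)=\chi(c)^nf(b),\qquad f(w_\infty b)=-f(b),\qquad \sum_{\ell_\infty}f(b)=0 .
\]
These are the harmonic cochains for $\Gamma_0(P)$ with character $\chi^n\circ\det$. The character is trivial for even $n$; for odd $n$ it reflects the half-integral exponent of \eqref{L} at $\infty$. We keep the same character when we pass to a level $P_0\mid P$. The Hecke operators are $T_vf(b)=\sum_sf(b_s)$, with $s\neq\ell_v$ if $v\mid P$. The operators $w_v$ are involutions. The next lemma is standard; compare \cite{tei}.

\begin{lemma}\label{lift}
Restriction to $E=\cO^2$ identifies $\cA(R)$ with the $\GL_2(k)$-equivariant functions of $(\ell,\ell_\infty)$ whose sum over $\ell_\infty$ vanishes. Moreover $\cA(\fo)/\fp=\cA(\F)$.
\end{lemma}
\begin{proof}
For $E=\cO\oplus\cO(j)$ with $j\ge1$, one choice of $\ell_\infty$ makes $w_\infty$ raise the gap $j$, and the other $q$ choices lower it. The defining relations therefore extend a function uniquely, by induction on $j$. Functions of $\ell_\infty$ with zero sum form a free module over a Sylow $p$-subgroup of $\GL_2(k)$. We are thus taking invariants in a projective module, and this commutes with base change.
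\end{proof}

For $j\in\Z$ and $u\in k((1/t))$, consider the bundle that equals $A^2$ on the affine line and is generated at $\infty$ by $(t^{-j},0)$ and $(u,1)$. Take the standard $\delta$, and take all marked lines along the first coordinate axis. Let $f(j,u)$ be the value of $f$ there. These values determine $f$. Let $\eta(u)$ be $\zeta$ raised to the trace of the coefficient of $1/t$ in $u$. Harmonicity gives the Fourier expansion \cite{gek}
\begin{equation}\label{four}
f(j,u)=q^{2-j}\sum_{\xi\in A,\ \deg\xi\le j-2}c_f(\xi)\,\eta(\xi u),\qquad c_f(c\xi)=\chi(c)^nc_f(\xi).
\end{equation}
With $|v|=q^{\deg v}$, we have
\begin{equation}\label{hecke}
c_{T_vf}(\xi)=c_f(v\xi)+|v|\,c_f(\xi/v),
\end{equation}
where the second term is omitted if $v\mid P$ or $v\nmid\xi$.

We use the following classical facts in characteristic zero \cite{GR,cas}.
\begin{itemize}
\item A form is cuspidal if and only if all the $w_{P_0}f$ have constant term $c(0)=0$.
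\item A cusp form is \emph{new} if $f$ and $w_vf$ have zero sum over $\ell_v$ for all $v\mid P$. On new forms $T_v=-w_v$ for $v\mid P$. The new space has a basis of eigenforms with $c_f(1)=1$, the \emph{newforms}.
\item The cusp forms are the direct sum of the spaces of oldforms of the newforms $f_0$ of levels $P_0\mid P$. On such a space $T_v=a_v(f_0)$ if $v\nmid P/P_0$, while for $v\mid P/P_0$ the eigenvalues of $T_v$ are the roots of $x^2-a_v(f_0)x+|v|$.
\end{itemize}
Let $\cS\subset\cA(\fo)$ be the lattice of new forms and $\T$ its Hecke algebra over $\fo$. By \eqref{hecke}, the pairing $(T,f)\mapsto c_{Tf}(1)$ identifies $\mathrm{Hom}(\T,\fo)$ with the lattice of new forms whose Fourier coefficients lie in $\fo$. For a newform, $c_f(\xi)$ is completely multiplicative modulo $\fp$ on monic $\xi$.

On $E=\cO^2$ we write lines as $\langle ye_1+e_2\rangle$, with $y\in A/P$ and $y_\infty\in k$. As coordinates we use the images of $y$ and $y_\infty$ under all homomorphisms to $\F$. There are $n$ of them above each $\tau$. An $\F$-valued function with zero sum over each marked line is represented by a unique polynomial of degree $\le N$ in each coordinate. Its value at a line $\langle e_1\rangle$ is given by the top coefficient in the corresponding coordinates, and $\GL_2$ acts as on binary forms of degree $N$.

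\subsection{Exponential sums}
Let $Y$ be an $\F_p$-vector space of dimension $D$. The \emph{degree} of a function $Y\to\F$ is the least degree of a polynomial representing it. It is attained by the representative of degree $\le N$ in each variable, both in $\F_p$-coordinates and in the coordinates above. Let $I$ be the ideal of polynomials on $Y^*\otimes\F$ generated by the $p$-th powers of linear forms.

\begin{lemma}\label{exp}
Let $F(y)=\sum_{\xi\in Y^*}c(\xi)\zeta^{\langle\xi,y\rangle}$ with $c(\xi)\in\fo$.
\begin{enumerate}
\item If $F/\alpha$ is integral and has nonzero reduction of degree $d$, then $\alpha\in\varpi^d\fo$.
\item Suppose that $c\equiv\Psi\pmod\fp$ for a homogeneous polynomial $\Psi$ of degree $DN-d$. If $\Psi\notin I$, then $F\not\equiv0\pmod{\varpi^d\fp}$. If $\Psi\in I$ and $F/\varpi^d$ is integral, its reduction has degree $<d$.
\end{enumerate}
\end{lemma}
\begin{proof}
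Take coordinates $u_j\in\{0,\dots,N\}$ on $Y$ and dual coordinates $\xi_j$. The functions $\binom u\lambda=\prod\binom{u_j}{\lambda_j}$ with $0\le\lambda_j\le N$ are a basis of the $\fo$-valued functions. They reduce to polynomials with leading term $u^\lambda/\lambda!$. Expanding $\prod(1+(\zeta^{\xi_j}-1))^{u_j}$ gives
\[
F=\sum_\lambda\varpi^{|\lambda|}M_\lambda\binom u\lambda,\qquad M_\lambda\equiv\sum_\xi c(\xi)\xi^\lambda\pmod\fp .
\]
This proves (1). Among monomials of degree $DN$, only $\prod\xi_j^N$ has nonzero sum over $Y^*$. So for $|\lambda|=d$, the reduction of $M_\lambda$ is, up to sign, the coefficient of $\prod\xi_j^{N-\lambda_j}$ in $\Psi$. This proves (2).
\end{proof}

\section{Accessory parameters and Hecke operators}
Put $e=\nu N(n-4)/2$, so that $\varpi^e$ has the valuation of $q^{(n-4)/2}$. The main step is the following local statement.

\begin{theorem}\label{main}
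Let $R$ be the local ring of $\bD_\F$ at a point $(\rho_\tau,h_\tau)$. The values $\prod_\tau\Res(h_\tau,\tau v)$ define a maximal ideal $\fm$ of $\T$, which determines the point. The same formula, with the universal $h_\tau$, defines an isomorphism $\T_\fm/\fp\simeq R$. The pairing
\[
\T_\fm\times\cS_\fm\to\fo,\qquad (T,f)\mapsto\varpi^{-e}c_{Tf}(1)
\]
is perfect.
\end{theorem}

The proof occupies the next four subsections.

\subsection{Polynomial automorphic forms}\label{sec:poly}
Fix $\tau$, and let $a=(a_1,\dots,a_r)$ be the roots of $\tau P$, with $a_r=0$. Define three spaces:
\begin{itemize}
\item $W\subset\F[y_1,\dots,y_r]$ consists of the polynomials of degree $\le N$ in each variable;
\item $M\subset W$ consists of the homogeneous polynomials of degree $m$ invariant under the translations $y_i\mapsto y_i+c$;
\item $V\subset M$ consists of those $\psi$ for which $\psi(y+\beta a)$ has degree $\le N$ in $\beta$.
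\end{itemize}
The last condition is the one defining conformal blocks in \cite{FSV}. When $\tau$ varies we add it as an index, and we put $\bV=\bigotimes_\tau V_\tau$.

For $\psi\in W$ define the polynomial
\begin{equation}\label{K}
K(x,s)\psi=\prod_{i=1}^r(s-y_i)^N\cdot\psi(z),\qquad z_i=\frac{a_i-x}{s-y_i},
\end{equation}
and let $K_j(x)\psi$ be its coefficient of $s^j$. Suppose that $\psi\ne0$ is translation invariant and homogeneous of degree $d$. Since $\frac1{s-y_i}-\frac1s=\frac{y_i}{s(s-y_i)}$, the leading coefficient of \eqref{K} in $x$ is given by
\begin{equation}\label{lead}
K(x,s)\psi=(-x)^d\bigl(s^{rN-2d}\psi+\text{lower powers of }s\bigr)+\text{lower powers of }x .
\end{equation}
In particular $2d\le rN$. Put $Q(x)=K_N(x)$. On $M$ its leading term is $(-x)^m$ times the identity.

\begin{proposition}\label{geom}
The operators $Q(x)$ preserve $V$ and commute on it. There is an injective linear map $\bV\to\cA(\F)$, $\psi\mapsto f_\psi$, such that $f_\psi$ equals $\psi(y)$ on $E=\cO^2$ with $\ell_\infty=\langle e_1\rangle$. For every prime $v$,
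\[
T_vf_\psi=f_{Q(v)\psi},\qquad Q(v)=\prod_\tau\ \prod_{\tau v(x)=0}Q_\tau(x).
\]
\end{proposition}
\begin{proof}
\emph{Sections.} Fix $\tau$. Let $\fB_j$ be the smooth connected stack over $\F$ of marked bundles of degree $j$. It carries the line bundle
\[
\Lambda=\det R\Gamma(E)^{-2}\otimes\bigotimes_{i=1,\dots,r,\infty}E_{a_i}/\ell_i\qquad(a_\infty=\infty).
\]
The isomorphism $w_\infty\colon\fB_j\to\fB_{j-1}$ tensors $\Lambda$ with $\det E_\infty$, which $\delta$ trivializes. So it identifies the sections of $\Lambda^N$ on all the $\fB_j$. Signs play no role here, since $N$ is even.

In $\fB_{-1}$ the locus $E=\cO e_1\oplus\cO(-\infty)e_2$ has a complement of codimension two, so sections are determined on this locus and extend from it. Write $\ell_\infty=\langle y_\infty e_1+t^{-1}e_2\rangle$ and trivialize all factors of $\Lambda$ by $e_1$. A section is then a polynomial of degree $\le N$ in each of $y_1,\dots,y_r,y_\infty$, equivariant under automorphisms. The unipotent ones act by
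\[
y_i\mapsto y_i+\alpha+\beta a_i,\qquad y_\infty\mapsto y_\infty+\beta,
\]
and the diagonal ones force homogeneity of degree $m$. Setting $y_\infty=0$ identifies the sections with $V$. Through $w_\infty$, the polynomial $\psi(y)$ is the value of the section on the dense chart $E=\cO^2$, $\ell_\infty=\langle e_1\rangle$ of $\fB_0$.

\emph{The operator $Q$.} Let $b$, a point $x$ of the affine line, and a line $s\subset E_x$ vary. The modification $b_s$ is defined outside the loci $\{x=a_i,\ s=\ell_i\}$, which have codimension two. There $\Lambda(b_s)=\Lambda(b)\otimes(E_x/s)^2$. Hence $\psi(b_s)$ extends everywhere, and is a binary form of degree $2N$ in $s$ with values in $\Lambda(b)^N$. Its middle coefficient is the same in all bases of $E_x$ of determinant $\delta$, because $\binom jN\equiv0\pmod p$ for $N<j\le2N$. This coefficient is again a section of $\Lambda^N$, depending polynomially on $x$.

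On the chart, take the line $\langle se_1+e_2\rangle$. Then $b_s$ is $w_\infty$ of the trivial bundle with basis
\[
e_1'=se_1+e_2,\qquad e_2'=(x-t)e_1,
\]
marked at $\infty$ by $e'_1$. At $a_i$ the marked line is $\langle z_ie_1'+e_2'\rangle$, and $e_1'\equiv(s-y_i)e_1$ modulo it. So the binary form is \eqref{K}, and its middle coefficient is $Q(x)\psi$. The formula also shows that the form vanishes when $x=a_i$ and $s=\ell_i$. By density this holds for all $b$.

Modifying at distinct points $x_1,\dots,x_d$ gives a form of degree $2N$ in each of $s_1,\dots,s_d$. Let $C$ be its middle coefficient, in bases of determinant $\delta$. If the modifications are made in succession, the generator at the $j$-th step is $\prod_{i<j}(t-x_i)\,\delta$. Therefore
\begin{equation}\label{iter}
Q(x_1)\cdots Q(x_d)\psi=\Delta^{-N}C,\qquad \Delta=\prod_{i<j}(x_j-x_i).
\end{equation}
The right side is symmetric in the $x_j$, which proves commutativity.

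\emph{Values.} If $b$ is defined over $k$, then $\Lambda(b)$ is a line over $k$. The line $\bigotimes_\tau\Lambda(\tau b)^N$ is canonically trivial, because $\prod_\tau\tau(c)^N=1$ for $c\in k^*$. For $\psi=\otimes\psi_\tau$ put
\[
f_\psi(b)=(-1)^{\deg E}\prod_\tau\psi_\tau(\tau b).
\]
This changes sign under $w_\infty$. It has zero sum over $\ell_\infty$, being a form of degree $q-1$ in that line. Scalars act on $\Lambda$ with weight $\equiv n\pmod2$ and on $\delta$ with weight $2$, which gives the character $\chi^n$. So $f_\psi\in\cA(\F)$. The map is injective by its values on the chart.

Let $v$ have degree $d$, and let $\Delta$ be formed from its roots, so that $\Delta^{q-1}=(-1)^{d-1}$. A $k$-basis of $\det_k((E/vE)/s)$ differs from a tensor product of conjugate bases by the factor $\Delta$. This changes values by $\Delta^{2(q-1)}=1$. Thus $\prod_\tau\psi_\tau(\tau b_s)$ is the value of a form of degree $2N$ in each of the $\nu d$ conjugates of $s\in\pro^1(A/v)$. If $v\mid P$, it vanishes at $s=\ell_v$.

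Sum this form over $s$. A monomial $\prod_js^{\kappa_jp^j}$ with $0\le\kappa_j\le2N$ has sum $-1$ over $A/v$ if all $\kappa_j=N$ or all $\kappa_j=2N$, and sum $0$ otherwise. The second contribution cancels the value at $s=\infty$. The total is minus the middle coefficient. By \eqref{iter} it equals $-\Delta^{q-1}=(-1)^d$ times the value of $Q(v)\psi$ at $b$. Since $\deg E_s=\deg E-d$, the formula follows.
\end{proof}

\subsection{The differential equation of the Hecke operators}\label{sec:de}
We fix $\tau$ again and write $P$ for $\tau P$. Consider the following operators on $W$ and on $\F[X_1,\dots,X_r]$:
\[
\begin{array}{llll}
\text{on }W:&\theta_i=y_i\partial_i,&\sE_i=\partial_i,&\sF_i=y_i(\theta_i+1);\\[2pt]
\text{on }\F[X]:&\theta_i=X_i\partial_i,&\sE_i=\partial_iX_i\partial_i,&\sF_i=X_i .
\end{array}
\]
The map $\pi(X^\kappa)=\kappa!\,y^\kappa$ intertwines them and has kernel $(X_1^p,\dots,X_r^p)$. Put $\Theta(x)=\sum\theta_i/(x-a_i)$, and define $\sE(x)$ and $\sF(x)$ in the same way. Write $\sE=\sum\sE_i$ and $\sF=\sum\sF_i$. The Gaudin operator is
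\begin{equation}\label{gaudin}
\hr(x)=P(x)\bigl(\sF(x)\sE(x)-\Theta(x)^2-\Theta'(x)\bigr)-P'(x)\Theta(x).
\end{equation}
Since $\sF_i\sE_i=\theta_i^2$, it is a polynomial in $x$ of degree $\le r-2$. On homogeneous polynomials of degree $\equiv m\pmod p$, its top coefficient is $\sF\sE+\rho_{n-3}$. On $W$ it equals
\begin{equation}\label{gaudin2}
\hr(x)=\sum_{i<j}\frac{P(x)}{(x-a_i)(x-a_j)}\Bigl((y_i-y_j)^2\partial_i\partial_j+(y_i-y_j)(\partial_j-\partial_i)\Bigr),
\end{equation}
so it commutes with translations.

Differentiating \eqref{K}, and using $N=-1$ in $\F$, gives $\partial_xK=K\Theta(x)$ and $\partial_sK=K\sF(x)$. Hence $\partial_xP\partial_xK+K\hr=P\,\partial_sK\sE(x)$. A derivative contains no power $s^j$ with $j\equiv-1\pmod p$, so
\begin{equation}\label{ode}
\partial_xP(x)\partial_xK_j(x)+K_j(x)\hr(x)=0\qquad(j\equiv-1\bmod p).
\end{equation}

For $\psi\in M$ write $\psi(y+\beta a)=\sum\beta^j\psi_j$, and put $D_a=\sum a_i\partial_i$. Then $D_a\psi_{j-1}=j\psi_j$. Substitute $y+\beta a$ for $y$ in the coefficients of \eqref{gaudin2}. On polynomials killed by $\sE$, this changes $\hr(x)$ by
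\[
-P(x)\Bigl(\beta\bigl(2\textstyle\sum_i\theta_i+r\bigr)+\beta^2D_a\Bigr)\sE(x).
\]
Since $\psi_j$ has degree $m-j$ and $2m+r\equiv1$, comparison of coefficients gives
\begin{equation}\label{shift}
(\hr(x)\psi)_j=\hr(x)\psi_j+j\,P(x)\sE(x)\psi_{j-1}.
\end{equation}

\begin{proposition}\label{algebra}
Let $\B\subset\mathrm{End}(V)$ be the commutative algebra generated by the coefficients of $Q(x)$. Then $\hr(x)\in\B[x]$, and $(-1)^mQ(x)$ is a monic solution of $L_{\hr}$ of degree $m$ over $\B$.
\end{proposition}
\begin{proof}
By \eqref{shift}, $\hr(x)$ preserves $V$. By \eqref{lead}, $Q(x)$ is invertible in $\B((1/x))$. So \eqref{ode} gives $\hr=-Q^{-1}\partial_xP\partial_xQ$.
\end{proof}

For the converse we need to exclude eigenvectors of low degree.

\begin{lemma}\label{low}
Let $0\ne\psi\in W$ be homogeneous of degree $d\equiv m\pmod p$, with $\sE\psi=0$ and $\hr(x)\psi=\rho(x)\psi$. Then $L_\rho$ has a nonzero polynomial solution of degree $\le d$.
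\end{lemma}
\begin{proof}
The translate of $\psi$ by $c$ is a polynomial in $c^p$. Its leading coefficient is a translation invariant eigenvector $\psi'$ of degree $d'\le d$, with $d'\equiv m$. Since $rN-2d'\equiv-1\pmod p$, equations \eqref{ode} and \eqref{lead} show that $K_{rN-2d'}(x)\psi'$ is a $W$-valued solution of degree $d'$.
\end{proof}

\begin{proposition}\label{bethe}
Let $R$ be a local Artinian $\F$-algebra with residue field $\F$, and let $(\rho,h)\in\cD(R)$. Put
\[
\Psi_h=\Res(h,\xi)\in R[X],\qquad \xi(t)=\sum_iX_i\frac{P(t)}{t-a_i},\qquad\psi_h=\pi(\Psi_h).
\]
Then $\psi_h$ lies in $V\otimes R$ and is nonzero modulo the maximal ideal. Moreover
\[
\hr(x)\psi_h=\rho(x)\psi_h,\qquad Q(x)\psi_h=(-1)^mh(x)\psi_h .
\]
\end{proposition}
\begin{proof}
Write $\xi=c\prod_{l=1}^{r-1}(t-x_l)$, which embeds $R[X]$ in $R[c,x_1,\dots,x_{r-1}]$. From $X_i=\xi(a_i)/P'(a_i)$ we get $\partial X_i/\partial x_l=X_i/(x_l-a_i)$. Also $\sF(x_l)=\xi(x_l)/P(x_l)=0$. So \eqref{gaudin} gives, for any $\Psi\in R[X]$,
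\[
(\hr(x)\Psi)\big|_{x=x_l}=-\partial_{x_l}P(x_l)\partial_{x_l}\Psi .
\]
Now $\Psi_h=\pm c^m\prod h(x_l)$. Hence $(\hr(x)-\rho(x))\Psi_h$ vanishes at the $r-1$ points $x_l$. It has degree $\le r-2$ in $x$, so it is zero. Its top coefficient is $\sF\sE\Psi_h$, so $\sE\Psi_h=0$ as well.

Over the residue field write $\Psi_h=\sum X^{p\alpha}\Psi_\alpha$, with $\Psi_\alpha$ of degree $\le N$ in each variable. All our operators commute with the $X_i^p$. So if $\Psi_\alpha\ne0$ with $|\alpha|$ minimal, $\pi(\Psi_\alpha)$ is an eigenvector of degree $m-p|\alpha|$ killed by $\sE$. Lemmas~\ref{low} and~\ref{sol} force $\alpha=0$. This proves the nonvanishing.

Filtering by powers of the maximal ideal, the same lemmas show that $W\otimes R$ contains no nonzero eigenvector for $\rho$ that is killed by $\sE$ and has degree $m-jp$ with $j\ge1$. Applied to the coefficients of the translates of $\psi_h$, this gives $\psi_h\in M\otimes R$. By \eqref{shift} it also applies to $(\psi_h)_{jp}$, which therefore vanishes for $j\ge1$. The relation $D_a\psi_{j-1}=j\psi_j$ then gives $\psi_h\in V\otimes R$.

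Finally, by \eqref{ode} and \eqref{lead}, $Q(x)\psi_h-(-1)^mh(x)\psi_h$ is a solution of $L_\rho$ of degree $<m$. It vanishes by Lemma~\ref{sol} and the same filtration.
\end{proof}

In particular $\cD$ is finite, since its points give distinct eigenvalues on $V$.

\subsection{Denominators of newforms}\label{sec:den}
Let $f$ be a form, $g=w_Pf$, and $u\in A$. Applying $w_P$ to the bundle of $f(r,u/P)$ gives a twist of the trivial bundle, with basis $e_1=(1,0)$ and $e_2=(u,P)$. Its finite marked lines are spanned by $(0,P)=e_2-ue_1$. Marking it at $\infty$ by $e_2$ and applying $w_\infty$ leads to $f(r+1,u/P)$. By \eqref{four} and translation invariance, the values of $g$ on the trivial bundle are therefore
\begin{equation}\label{key}
g(y,y_\infty)=-q^{1-r}\sum_{\deg\xi<r}c_f(\xi)\,\eta\bigl(\xi\,(y_\infty-y)/P\bigr),\qquad y\in A/P,\ y_\infty\in k .
\end{equation}

\begin{proposition}\label{bound}
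Let $f$ be a new form of level $P_0\mid P$ with Fourier coefficients in $\fo$. Then $q^{(\deg P_0-3)/2}f$ is integral. If $P_0=P$, the reduction of $\varpi^eg(y,y_\infty)$ is homogeneous of degree $\nu nN/2$, and the reduction of $\varpi^ef$ equals $f_\psi$ for some $\psi\in\bV$.
\end{proposition}
\begin{proof}
The argument for the bound is the same at every level, so we write it for $P_0=P$ and $f\neq0$. Choose $\mu$ such that $q^\mu g$ is integral with nonzero reduction. Since $g$ has zero sum over each marked line, this reduction is given by a nonzero polynomial $\bar g$ in $\nu(r+1)$ variables, by Lemma~\ref{lift}. By \eqref{key} and Lemma~\ref{exp}(1), all its monomials have degree at most $\nu N(r-1-\mu)$.

On the other hand, $\bar g$ is invariant under $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, which replaces each exponent $\kappa_i$ by $N-\kappa_i$. So all its monomials have degree at least $\nu N(2+\mu)$. Hence $\mu\le(r-3)/2$. In the case of equality, $\bar g$ is homogeneous of degree $\nu nN/2$.

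Assume equality, since otherwise the reductions in the statement vanish. Translate the $n$ variables above each $\tau$ by $\beta_\tau$, and expand the result as $\sum_J\beta^JD_J\bar g$. Invariance under $k$ and homogeneity give
\[
\sum_{|J|=j}\beta^JD_J\bar g=0\qquad\text{for }j\ge1,\ \beta_\tau=\tau(\beta),\ \beta\in k .
\]
Suppose that $j\geq1$ is minimal with some $D_J\bar g\neq0$, $|J|=j$. The divided derivative $D_J$ is a nonzero multiple of a product of lower ones, unless $J$ has a single nonzero entry and this entry is a power of $p$. So $j$ is a power of $p$, and we obtain a linear relation between the distinct characters $\tau^j$ of $k^*$. This is impossible.

Thus $\bar g$ is translation invariant above each $\tau$ separately, and so is each of its multihomogeneous components. By \eqref{lead}, applied in $n$ variables, such a component has degree $\le nN/2$ above each $\tau$. The total degree forces equality. Taking the top coefficient in the coordinates of $y_\infty$, we find that $\bar g$ restricts on the chart $\ell_\infty=\langle e_1\rangle$ to an element of $\bigotimes M_\tau$.

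The operators $w_v=-T_v$ preserve the hypotheses. So the reductions of $\varpi^ef$ and $\varpi^ew_tf$ also restrict to elements $\psi$ and $\psi'$ of $\bigotimes M_\tau$. Identify $M_\tau$ with its restriction to $y_r=0$. The computation in Proposition~\ref{geom}, with $x=s=0$, gives $\psi'=-(\otimes\iota_\tau)\psi$, where
\[
(\iota\varphi)(y_1,\dots,y_{r-1})=\prod_{i<r}y_i^N\cdot\varphi(-a_1/y_1,\dots,-a_{r-1}/y_{r-1}).
\]
Hence $\psi\in\bigotimes(M_\tau\cap\iota_\tau^{-1}M_\tau)$.

A homogeneous polynomial of degree $m$ has degree $\le N$ along a vector if and only if it vanishes to order $\ge m-N$ at that vector. If $\iota\varphi\in M$, this holds for $\iota\varphi$ at $(1,\dots,1)$. It then holds for $\varphi$ at $(a_1,\dots,a_{r-1})$. So $M\cap\iota^{-1}M\subset V$, and $\psi\in\bV$. By Lemma~\ref{lift}, the reduction of $\varpi^ef$ is $f_\psi$.
\end{proof}

This proves part (1) of the theorem in the introduction.

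\subsection{The Hecke algebra}\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{main}]
Put $\Psi(\xi)=\prod_\tau\Res(h_\tau,\tau\xi)$ for the given point. On the space of $\xi$ of degree $<r$ this is a homogeneous polynomial of degree $\nu m$. By Proposition~\ref{bethe} it is not in $I$. Note that $\Psi(c\xi)=\chi(c)^n\Psi(\xi)$. Lemma~\ref{exp}(2), with $D=\nu r$ and $d=\nu nN/2$, gives the following for a form $f$ of any level with integral Fourier coefficients:
\begin{equation}\label{nonzero}
c_f\equiv\Psi\pmod\fp\quad\Longrightarrow\quad\varpi^ef(r+1,u/P)\notin\fp\ \text{ for some }u\in A .
\end{equation}

Apply Proposition~\ref{bethe} to the universal point over $R$, and let $\psi_R\in\bV\otimes R$ be the tensor product of the resulting vectors. By Proposition~\ref{geom}, $T_v$ acts on $\psi_R$ by the universal value of $\Psi(v)$. By Lemma~\ref{lift}, the values $\Psi(v)$ therefore define a maximal ideal $\fm$ of the Hecke algebra of $\cA(\fo)$.

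\emph{Step 1: $\cA(\fo)_\fm=\cS_\fm$.} The roots of $h_\tau$ are not punctures, so $\Psi(v)=0$ for some $v\nmid P$. Then $T_v-1-|v|$ is invertible on $\cA(\fo)_\fm$, and by \eqref{hecke} it kills all constant terms. So $\cA(\fo)_\fm$ is cuspidal.

Suppose that it meets the space of oldforms of a newform $f_0$ of level $P_0$. For $v\mid P/P_0$ the value $\Psi(v)$ is nonzero, and it is a root of $x^2-a_v(f_0)x$ modulo $\fp$. So $a_v(f_0)\equiv\Psi(v)$ for every $v$, and $c_{f_0}\equiv\Psi$. Now \eqref{nonzero} gives $\mu(f_0)\ge(r-3)/2$, whereas Proposition~\ref{bound} gives $\mu(f_0)\le(\deg P_0-3)/2$. Hence $P_0=P$.

\emph{Step 2: duality.} Let $H=\mathrm{Hom}(\T_\fm,\fo)$ be the lattice of forms with integral Fourier coefficients in the span of $\cS_\fm$. By Proposition~\ref{bound}, $\varpi^eH\subset\cS_\fm$. The socle of $H/\fp H$ is a line, spanned by the class with $c_f\equiv\Psi$. By \eqref{nonzero}, the map $\varpi^e\colon H/\fp H\to\cS_\fm/\fp\cS_\fm$ is injective on this line, and so it is injective. The two lattices have the same rank, so $\varpi^eH=\cS_\fm$. This is the asserted perfect pairing. Together with Propositions~\ref{geom} and~\ref{bound}, it gives
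\begin{equation}\label{dual}
\bV_\fm\simeq\cA(\F)_\fm\simeq\mathrm{Hom}_\F(\T_\fm/\fp,\F).
\end{equation}

\emph{Step 3: lengths.} The commutative algebra $\bigotimes\B_\tau$ acts on $\bV_\fm$, and the Hecke operators act through it. Call its image $\B_\fm$. By \eqref{dual}, the space $\bV_\fm$ contains only one line of Hecke eigenvectors. So $\B_\fm$ is local, its residual point is the given one, and this point is determined by $\fm$. By Proposition~\ref{algebra}, $\B_\fm$ is a quotient of $R$. By \eqref{dual}, $\T_\fm/\fp$ is a subalgebra of $\B_\fm$.

Consider the map $\mathrm{Hom}_\F(R,\F)\to\bV_\fm$ given by $\lambda\mapsto\lambda(\psi_R)$. Its kernel is an $R$-submodule, because $R$ is generated by the eigenvalues of the $\hr_\tau$ and $Q_\tau$ on $\psi_R$. The kernel does not contain the socle, because $\psi_R$ is nonzero modulo the maximal ideal. So the map is injective, and
\[
\dim R\le\dim\bV_\fm=\dim\T_\fm/\fp\le\dim\B_\fm\le\dim R .
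\]
Therefore $\T_\fm/\fp=\B_\fm=R$.
\end{proof}

\begin{proof}[Proof of parts (2) and (3)]
If $a_v(f)\equiv\Psi(v)$ for a point of $\bD$, then $f$ is extremal by \eqref{nonzero}.

Conversely, let $f$ be extremal. By Proposition~\ref{bound}, its eigenvalues modulo $\fp$ occur on $\bV$. The corresponding eigenspace contains an eigenvector of $\bigotimes\B_\tau$. By Proposition~\ref{algebra}, there are monic solutions $h_\tau$ of degree $m$ such that $c_f\equiv\Psi=\prod\Res(h_\tau,\tau\xi)$. Suppose that some $h_\tau$ is not squarefree. Then it is divisible by some $(t-a)^p$, and $\Psi\in I$. By \eqref{key} and Lemma~\ref{exp}(2), the reduction of $\varpi^eg(y,0)$ has degree $<\nu nN/2$. But it is nonzero by translation invariance, and homogeneous of degree $\nu nN/2$. This contradiction proves (2).

Consequently $\T^{\rm ext}\otimes\fo$ is the product of the rings $\T_\fm$ of Theorem~\ref{main}. The isomorphism in (3) is given by a formula defined over $\F_p$, so it descends from $\F$. The finite scheme $\cD$ is defined by $m$ equations in $m$ variables. Hence $\T^{\rm ext}$, which is flat over $\Z_p$, is a complete intersection, and in particular Gorenstein. Freeness now follows from the perfect pairing.
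\end{proof}

\subsection{Four punctures and weight four cusp forms}\label{sec:four}
Let $n=4$, so that $m=N$ and $e=0$. The operator $L_\rho$ preserves the polynomials of degree $\le N$. Its determinant $\Phi(\rho_0)$ on this space is monic of degree $p$; it is the $p$-determinant studied in \cite{KO}.

\begin{corollary}\label{n4}
For $n=4$ all newforms are extremal, and $\cD=\mathrm{Spec}\,k[\rho_0]/(\Phi)$. Hence
\[
\T/\fp\simeq\bigotimes_\tau\F[\rho_0]/(\tau\Phi),\qquad T_{t-x}\mapsto\prod_\tau h_\tau(\tau x)\quad(x\in k).
\]
In particular there are $p^\nu=q$ newforms.
\end{corollary}
\begin{proof}
By \eqref{four}, a newform has $f(2,0)=q-1$, so it is extremal. The matrix of $L_\rho$ is tridiagonal, and the coefficient of $t^{j+1}$ in $L_\rho t^j$ is $(j+1)^2$. So all but one of the equations $L_\rho h=0$ determine the monic polynomial $h$, and the last is a unit times $\Phi$. The solution is squarefree by Lemma~\ref{sol}, since $N<p$.
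\end{proof}

Return to \eqref{apery}, with $k=\F_p$ and $p\ge5$. The weight four cusp form that describes its deformations in \cite{bogo} is a multiple of
\[
\sum_{j\ge1}\gamma_jz^j=z\prod_{j\ge1}(1-z^j)^2(1-z^{2j})^2(1-z^{3j})^2(1-z^{6j})^2 .
\]

\begin{corollary}
The parameter $\rho=1/3$ corresponds to exactly one newform over $\F_p(t)$ if $p\nmid\gamma_p$. It corresponds to at least two congruent newforms if $p\mid\gamma_p$.
\end{corollary}
\begin{proof}
The truncation $h$ of $y(t)$ at degree $N$ is a solution modulo $p$. By Corollary~\ref{n4}, the number of newforms is the multiplicity of the corresponding root of $\Phi$. This root is multiple if and only if $h=L_\rho h_1$ for some $h_1$ of degree $<N$.

The polynomials $L_\rho h_1$ form a hyperplane among those of degree $\le N$. Since $hL_\rho h_1$ is a derivative, this hyperplane is the kernel of the nonzero functional $u\mapsto[t^N](hu)$. So the root is multiple if and only if $[t^N]h^2=0$.

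We have $y^2dt=\sum\gamma_jz^{j-1}dz$ for the Hauptmodul $t\in z+z^2\Z[[z]]$ \cite{bogo}. We also have the Lucas congruence $y(t)\equiv h(t)y(t^p)\pmod p$ \cite{MS}. The Cartier operator therefore multiplies $y^2dt$ by $[t^N]h^2$. Comparing leading coefficients in $z$ gives $[t^N]h^2\equiv\gamma_p\pmod p$.
\end{proof}

\subsection{Final remarks}\label{sec:final}
\begin{enumerate}
\item We do not prove Zagier's conjectural classification \cite{zagier} of the integral solutions of Ap\'ery-like recurrences. Corollary~\ref{n4} attaches to each nondegenerate solution a newform over $\F_p(t)$ for every odd prime of good reduction. What is missing is control of the field of Hecke eigenvalues as $p$ varies.
\item For $n\ge5$ we do not describe the newforms that are not extremal. We expect them to correspond to equations with apparent singularities, with $\mu(f)$ decreasing as the number of these grows.
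\item The reduced points of $\cD$ are the ordinary nilpotent indigenous bundles of \cite{moc}. Mochizuki asked whether every pointed curve has one; for four-punctured spheres see \cite{BW}. In genus zero over finite fields, the question becomes whether there is always an extremal newform that is congruent to no other.
\end{enumerate}

\end{document}
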